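# Cayley octads determine the stable reduction of a plane quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bommel, Docking, Dokchitser, Lercier and Lorenzo García conjectured that the stable reduction of a plane quartic can be read from the valuation data of a Cayley octad. We prove this, in projectively invariant form, in every residue characteristic other than 2. We also prove more: the valuations of the 4×4 minors alone determine the dual graph, the genera of its components and the thickness of every node, by explicit formulas.

## 1. The problem and the result

Let $K$ be an algebraically closed field with a real valuation $\nu$, valuation ring $\mathcal O$, and residue characteristic $\ne2$. An example is $\overline{\mathbb Q}_p$ with $p$ odd. A smooth plane quartic $C/K$ can be written as
$$\det(y_1N_1+y_2N_2+y_3N_3)=0$$
with symmetric $4\times4$ matrices $N_i$. The three quadrics $N_i$ meet in a *Cayley octad* $X=\{x_1,\dots,x_8\}\subset\mathbb P^3$.

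Let $\Gamma(C)$ be the dual graph of the stable reduction of $C$. Its vertices carry the genera of the components. The edge of a node $xy=t$ has length $\nu(t)$, the *thickness* of the node. Ignoring lengths, there are 42 types. The reduction is *hyperelliptic* if it lies in the closure of the hyperelliptic locus.

### Previous results

For hyperelliptic curves, the stable reduction is read from the distances between branch points (Bosch; the cluster pictures of Dokchitser–Dokchitser–Maistret–Morgan). For quartics, the best results I know are these.

- Lercier–Liu–Lorenzo García–Ritzenthaler [LLLR] characterise potentially good reduction, quartic or hyperelliptic, by invariants.
- Criteria for bad reduction exist for special families, such as Picard and Ciani quartics (Bouw and collaborators). Van Bommel–Docking–Lercier–Lorenzo García relate singularities of plane models to the possible stable types. Ossen, Stern, Wewers and others give algorithms that construct models.
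- The paper [BDDLL] **conjectures** a general criterion. The valuation data of an octad should decompose into compatible building blocks, of types $\alpha,\chi,\phi$ and hyperelliptic. These should determine the stable type and whether the reduction is hyperelliptic. The authors develop the combinatorics and test the conjecture on families of all types. I know of no proof.

### Definitions

Let $V\cong\mathbb F_2^6$ be the space of even subsets of $\{1,\dots,8\}$ modulo complement, with pairing $\langle A,B\rangle=|A\cap B|\bmod2$. Let $\mathcal Q$ be the set of 36 even quadratic forms refining this pairing. They are
$$q_0(A)=|A|/2\bmod 2,\qquad q_I=q_{I^c}=q_0+\langle I,\cdot\rangle\quad(|I|=4).$$
Put $\mathcal Q^*=\mathcal Q\smallsetminus\{q_0\}$. In real-valued formulas, elements of $\mathbb F_2$ are read as $0,1\in\mathbb R$.

Recall that $\operatorname{Arf}(q+\langle v,\cdot\rangle)=\operatorname{Arf}(q)+q(v)$. On a nondegenerate plane, the odd form equals 1 on all three nonzero vectors, and each of the three even forms equals 1 on exactly one.

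Choose vectors representing the $x_i$, and let $[J]$ be the determinant indexed by a quadruple $J$. Define
$$Y=[1237][1457][2467][3567]-[1247][1357][2367][4567],\qquad S=Y\,\frac{[1238][4568]}{[1237][4567]},$$
$$F_{q_I}=\prod_{|I\cap J|\text{ odd}}[J],\qquad F_{q_0}=S^8,\qquad w_X(q)=\nu(F_q).$$
Each $F_q$ is nonzero (Lemma 3), has degree 16 in each $x_i$, and has degree 32 in the brackets. So $w_X:\mathcal Q\to\mathbb R$ is a projective invariant up to an additive constant.

Let $\delta_q$ be the indicator function of $q$. The *blocks* are the following functions on $\mathcal Q$.

- For $v\ne0$: $\alpha_v(q)=q(v)$.
- For a nondegenerate plane $W$: $\chi_W(q)=8$ if $q|_W$ is odd, and $0$ otherwise.
- For $q\in\mathcal Q$: $\eta_q=16\delta_q$.
- For distinct $q,q'\in\mathcal Q$: $\phi_{q,q'}=2\alpha_v+8\delta_q+8\delta_{q'}$, where $q'=q+\langle v,\cdot\rangle$. We call $v$ the *axis*. It satisfies $q(v)=q'(v)=0$.

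Two distinct blocks are *compatible* in exactly these cases:

| Blocks | Condition |
|---|---|
| $\alpha_v,\alpha_{v'}$ | $\langle v,v'\rangle=0$ |
| $\alpha_v,\chi_W$ | $v\in W\cup W^\perp$ |
| $\chi_W,\chi_{W'}$ | $W\perp W'$ |
| $\eta_q,\alpha_v$ | $q(v)=1$ |
| $\eta_q,\chi_W$ | $q$ is odd on $W$ |
| $\phi_{q,q'},\beta$ | $\beta$ is $\eta_q$, $\eta_{q'}$ or the $\alpha$-block of the axis; or $\beta$ is an $\alpha$- or $\chi$-block compatible with both $\eta_q$ and $\eta_{q'}$ |

A *separating pair* is a pair of nonseparating nodes which together disconnect the curve.

**Theorem.** Let $X$ be any ordered Cayley octad of $C$.

1. The function $w_X$ is uniquely a constant plus a positive combination of pairwise compatible blocks. Call this combination the *picture* of $X$.
2. The picture lists the nodes of the stable reduction:
   - a term $b\chi_W$ gives a separating node of thickness $b$;
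   - a term $f\phi$ with axis $v$ gives a separating pair of thicknesses $f$ and $f+a$, where $a\ge0$ is the coefficient of $\alpha_v$;
   - every other term $a\alpha_v$ gives a nonseparating node of thickness $a$.

   There are no other nodes, and the picture determines $\Gamma(C)$ by Proposition 1.
3. The reduction is hyperelliptic if and only if the picture contains a $\phi$- or $\eta$-block.
4. All coefficients except that of $\eta_{q_0}$ are computed from the 70 numbers $\nu([J])$ by the formulas of §6. **In particular, these 70 numbers determine $\Gamma(C)$, with its genera and lengths.**
5. Changing the octad or its ordering changes the picture by an element of $\mathrm{Sp}(V)$.

### Method, credit and scope

The key idea comes from Finashin's study of real octads [F]. Collisions of an octad correspond to vanishing cycles in $V$, and the Picard–Lefschetz action on theta characteristics governs what happens at each wall. We show that the orders along these 63 walls determine a unit on the moduli space up to a constant. The simplest collisions therefore control all degenerations, including $p$-adic ones.

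The idea of blocks and the names $\alpha,\chi,\phi$ come from [BDDLL]. The four families also parallel the rays $A_1,A_2,A_3^2,A_7$ of the Hacking–Keel–Tevelev fan for marked del Pezzo surfaces of degree 2 [HKT]. In equal characteristic, part 1 is closely related to their theorem, which is not used here.

In [BDDLL], each block has several coordinate-dependent representatives. I work with projective invariants and make no claim about lifting the decomposition to those representatives. By part 4, the assertion that the valuation data determine the stable type holds independently of such conventions. The literature is cited from memory.

## 2. Stable graphs of genus three

Represent a stable graph of genus 3 by disjoint circles $\gamma_e$ on a closed surface, and identify its mod 2 homology with $V$.

Label a nonseparating edge by $v_e=[\gamma_e]\neq0$. A set of such labels sums to zero exactly when the edges form a cut. In particular, two labels coincide exactly for a separating pair.

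A separating edge cuts off a *tail*, which is a vertex of genus one or a rational vertex with a loop. Label this edge by the homology $W_e$ of the genus one side. The tail has a loop exactly when some label $v_{e'}$ lies in $W_e$, and $e'$ is then that loop.

**Proposition 1.** There is at most one separating pair. The list of edges, with labels and lengths, determines the metric graph with its genera.

*Proof.* Suppose there is a separating pair, with label $v$. Each side is a stable 2-pointed graph of genus one, hence one of:

- a vertex of genus one;
- a rational vertex with a loop;
- two rational vertices, each with one marked point, joined by two edges whose labels sum to $v$;
- a rational vertex with a tail, of either kind.

No further separating pair occurs in these graphs. The labels identify the two sides and their edges. Each side has a symmetry exchanging its marked points and preserving each edge, so the gluing is unambiguous. This gives 15 types.

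Suppose there is no separating pair. Delete the tails with their separating edges, and all loops. The remaining edges are exactly those involved in linear relations among the labels. The remaining graph is a point or is 3-edge-connected. In the latter case, if its Betti number is $b\le3$, it has at most $2b-2$ vertices. The possibilities are as follows.

- **A point.** All deleted pieces attach to it, and its genus is forced (20 types).
- **Two vertices joined by three edges.** One of the two symmetric vertices carries a genus, a loop or a tail (4 types).
- **Two vertices joined by four edges, a triangle with two doubled sides, or $K_4$.** Nothing else is attached (3 types). In the last two graphs, the zero-sum triples of labels are the stars of the trivalent vertices, and this fixes all incidences.

The number of remaining edges distinguishes these five graphs. ∎

## 3. Classical inputs

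Let $\mathcal M$ be the stack over $\mathbb Z[1/2]$ of smooth nonhyperelliptic genus 3 curves with a symplectic isomorphism $V\cong\operatorname{Jac}[2]$. We use four known results.

**(A) Hesse's correspondence** ([DO, Ch. IX], [GH], [F, §2]). In characteristic zero, an ordered octad defines such a level structure on its quartic. The construction is defined over $\mathbb Q$ and is $S_8$-equivariant. It identifies the moduli space of ordered complex octads having smooth quartic with that of $\mathcal M_{\mathbb C}$.

**(B) Stable curves** ([DM]). The stack $\overline{\mathcal M}_3$ is smooth and proper over $\mathbb Z$. The smoothing parameters of the nodes form part of a relative coordinate system. The stack $\mathcal M$ is smooth over $\mathbb Z[1/2]$, with geometrically irreducible fibres.

**(C) Hyperelliptic curves** ([ACG, Chs. X–XI], [Co], [Ya]). Over $\mathbb Z[1/2]$, the closure $\overline{\mathcal H}\subset\overline{\mathcal M}_3$ of the hyperelliptic locus is a smooth relative divisor. It parametrises stable curves with an involution $\iota$ having isolated fixed points and a quotient of arithmetic genus zero. This involution is unique. The tangent space to $\overline{\mathcal H}$ is the $\iota$-invariant part of the deformation space.

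**(D) Theta constants** ([Ig], [Mu], [DO]; see [dJ] for the last assertion). The eighth power $\Theta_q$ of the theta constant of $q$ is a Siegel modular form of weight 4 and level 2. The Torelli map identifies the coarse space of $\mathcal M_{\mathbb C}$ with the complement in $\mathcal A_3(2)$ of the 36 irreducible divisors $\Theta_q=0$.

At a smooth curve, $\Theta_q$ vanishes exactly when the curve is hyperelliptic and $q$ is the form of its $g^1_2$. That form has value $|A|/2 \bmod 2$ on the class of an even set $A$ of branch points.

The product of the 36 theta constants, as a section of the 18th power of the Hodge line bundle on $\overline{\mathcal M}_{3,\mathbb C}$, has divisor $2\overline{\mathcal H}+2\Delta_0+6\Delta_1$.

**Lemma 2.** On the deformation space of a complex stable curve, the possibly multivalued section $\Theta_q$ has order

- $\alpha_v(q)$ along the divisor of a nonseparating node with label $v$;
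- $\chi_W(q)$ along the divisor of a separating node with label $W$;
- $\eta_{q'}(q)$ along a hyperelliptic branch whose $g^1_2$ has form $q'$.

*Proof.* Let $t$ be the smoothing parameter. In the first case the Fourier series of a theta constant has no negative powers of $t$, and it is divisible by $t^{1/8}$ for the 16 forms with $q(v)=1$.

In the second case the theta constants are holomorphic in $t$. For the six forms odd on $W$, they specialise to a product of odd theta constants, which is zero.

So the stated orders are lower bounds. They sum to $16$ and $48$ respectively, which are the totals given by (D). Hence they are exact. In the third case only $\Theta_{q'}$ vanishes, and (D) gives order 16. ∎

## 4. A Thomae formula from the 63 collisions

**Lemma 3.** Over an algebraically closed field of characteristic $\neq 2$, a net of quadrics has a smooth determinant quartic if and only if its base scheme consists of eight reduced points, no four coplanar. In that case $Y\ne0$.

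*Proof.* The differential of $\det$ vanishes at matrices of rank $\le2$. At a symmetric matrix of rank 3 with kernel $x$, it is proportional to $N\mapsto x^TNx$. So the quartic is smooth exactly when no member of the net has rank $\le2$ and no member is singular at a base point. The second condition says that the base scheme is eight reduced points. Assume it holds.

No three base points are collinear, since their line would lie in the base scheme. If four are coplanar, the conics through them form a pencil. Some member of the net then contains their plane and has rank $\le2$. Conversely, a member of rank $\le2$ puts four base points in a plane.

Now suppose the quartic is smooth. Pairs of planes show that any seven base points impose independent conditions on quadrics. So every quadric through seven of them belongs to the net. The equation $Y=0$ is the classical condition for the projections of $x_1,\dots,x_6$ from $x_7$ to lie on a conic. It would give a member of the net singular at $x_7$, which is impossible. ∎

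### A test family

We use the classical parametrisation by a cuspidal curve. Let $\tau_1+\dots+\tau_8=0$ and write $\prod(T-\tau_i)=T^8+\sum_{j\ge2}c_jT^{8-j}$. Consider the quadrics
$$z_0z_2-z_1^2,\qquad z_0z_3-z_2^2,$$
$$z_3^2+c_2z_2z_3+c_3z_1z_3+c_4z_0z_3+c_5z_1z_2+c_6z_0z_2+c_7z_0z_1+c_8z_0^2.$$
Their base points are $x_i=(1,\tau_i,\tau_i^2,\tau_i^4)$.

For the 63 nonzero $v\in V$, define linear forms up to sign by $r_{\{i,j\}}=\tau_i-\tau_j$ and $r_J=\sum_{j\in J}\tau_j$. Then
$$[J]=r_J\prod_{i<j\text{ in }J}(\tau_j-\tau_i).\tag{1}$$
By Lemma 3, the quartic is smooth exactly when all $r_v\ne0$.

Put $D=\prod_{i<j}(\tau_j-\tau_i)$. We claim that
$$F_q=\pm D^6\prod_{v\ne0}r_v^{\,2q(v)}\qquad\text{for all }q\in\mathcal Q.\tag{2}$$

For $q=q_I$, count the quadruples $J\supset\{i,j\}$ with $|I\cap J|$ odd. There are 8 if $i,j$ lie on the same side of $I|I^c$, and 6 otherwise. Together with (1) and $r_{J^c}=-r_J$, this gives (2).

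For $q=q_0$, put $\sigma_i=\tau_i+\tau_7/3$ for $i\le6$. By (1), $[ijk7]$ is $(\tau_7-\tau_i)(\tau_7-\tau_j)(\tau_7-\tau_k)$ times the determinant of the corresponding three points $(1,\sigma,\sigma^3)$. The conic determinant of these six points is, up to sign, their Vandermonde determinant times $\sum\sigma_i=\tau_7-\tau_8$. Hence
$$Y=\pm(\tau_7-\tau_8)\prod_{i\le6}(\tau_7-\tau_i)^2\prod_{i<j\le6}(\tau_j-\tau_i).$$
Also $S/Y=\prod_{i\le6}(\tau_8-\tau_i)/(\tau_7-\tau_i)$. Thus $S=\pm D$, proving (2). The resulting identities have integer coefficients, so they also hold in characteristic 3.

**Proposition 4.** The functions $u_q=F_q/F_{q_0}$ come from units on $\mathcal M$ over $\mathbb Z[1/2]$.

*Proof.* Let $\mathcal N$ parametrise triples of symmetric matrices with smooth quartic, together with an ordering of the base points. By Lemma 3, it is finite étale over an open subset of $\mathbb A^{30}_{\mathbb Z[1/2]}$, and $u_q$ is a unit on it. The test family shows that $\mathcal N$ has points in every odd characteristic.

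Since $\mathcal N$ is normal and $\operatorname{Jac}[2]$ is finite étale, the level structure of (A) extends over $\mathcal N$. This gives a morphism $\mathcal N\to\mathcal M$.

By (A) and Galois descent, $u_q$ comes from a unit on $\mathcal M_{\mathbb Q}$. By (B), its divisor on $\mathcal M$ is a sum of whole fibres. So it is a rational number times a unit. Pulling back to $\mathcal N$ shows that this number is a unit at every odd prime. ∎

The next formula belongs to the classical circle of Weber, Frobenius and Coble. We prove the version we need.

**Proposition 5.** On $\mathcal M_{\mathbb C}$, the function $u_q$ is a constant multiple of $\Theta_q/\Theta_{q_0}$.

*Proof.* **The walls.** Let $\Delta(\tau)$ be the discriminant of the quartic in the test family. Give the $\tau_i$ weight 1 and $(y_1,y_2,y_3)$ weights $(6,4,0)$. The quartic then has weight 18. The discriminant of ternary quartics has degree 27 and transforms by $\det^{36}$. Therefore
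$$\deg\Delta=27\cdot18-36\cdot10=126.$$

The zero set of $\Delta$ is the union of the 63 hyperplanes $r_v=0$. Take a small disc transverse to one of them at a general point. Over the punctured disc the octad is ordered, so the monodromy on mod 2 homology is trivial.

A simple zero of $\Delta$ would give a nontrivial Picard–Lefschetz transvection. So $\Delta$ has order at least 2 on every hyperplane, and by its degree the order is exactly 2.

The multiplicity of the discriminant at a reduced quartic is its total Milnor number. At a reducible or nonreduced quartic it is at least 3, by semicontinuity. So the central curve is irreducible, with one node, two nodes, or one cusp. We exclude the last two cases.

- Two nodes would each have thickness 1. The monodromy would be the product of the transvections in two independent classes, which is nontrivial.
- At a cusp $y^2=x^3+ax+b$, order 2 of $4a^3+27b^2$ forces $b$ to have order 1. The monodromy permutes the three roots cyclically, and is nontrivial mod 2.

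So there is one node, of thickness 2.

Its vanishing class is nonzero and is fixed by the stabiliser of the hyperplane in $S_8$. This stabiliser contains $S_2\times S_6$ or $S_4\times S_4$, whose only nonzero fixed vector is $v$. So the vanishing class is $v$, as in Finashin's dictionary.

A one-nodal plane quartic is canonically embedded, so it is not hyperelliptic. By Lemma 2, $\Theta_q/\Theta_{q_0}$ has order $2(q(v)-q_0(v))$ on the disc. By (2), so does $u_q$.

**The walls determine a unit.** Let $g$ be a unit on $\mathcal M_{\mathbb C}$ of order zero on all 63 discs. By (D), there are integers $N>0$ and $n_q$ such that $g^N/\prod\Theta_q^{n_q}$ has no zeros or poles on Siegel space. By Koecher's principle, it and its inverse are modular forms. So it has weight zero and is constant.

Thus $\sum n_q=0$, and the discs give $\sum n_q\,q(v)=0$ for every $v$. Hence
$$\sum_q n_q(-1)^{q(v)}=0\qquad(v\in V).$$
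The functions $(-1)^{q+q_0}$ are distinct characters of $V$. So all $n_q$ vanish and $g$ is constant. Apply this to $g=u_q\Theta_{q_0}/\Theta_q$. ∎

## 5. The stable model gives a compatible decomposition

Let $C_0$ be the stable reduction of $C$, and let $\ell_e$ be the thicknesses of its nodes. Choose an étale neighbourhood $U$ of $C_0$ in $\overline{\mathcal M}_3$ over $\mathbb Z[1/2]$, with smoothing parameters $t_e$.

**Lemma 6.** After shrinking $U$ and rescaling the $t_e$, one of the following holds.

- **(a)** $C_0$ is not hyperelliptic and has no separating pair, and $\overline{\mathcal H}$ misses $U$.
- **(b)** $C_0$ is hyperelliptic and has no separating pair. Then $\overline{\mathcal H}=\{h=0\}$, where $h$ and the $t_e$ form part of a relative coordinate system.
- **(c)** $C_0$ has a separating pair $e,e'$. Then it is hyperelliptic, and $\overline{\mathcal H}=\{t_e=t_{e'}\}$.

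In (b) and (c), the involution fixes all nodes outside the separating pair.

*Proof.* A hyperelliptic involution cannot exchange two tails, because its quotient has genus zero. If it exchanges two nonseparating nodes, their image disconnects the quotient, so they form a separating pair. This proves the last assertion.

At a fixed node, $\iota$ acts as $(x,y)\mapsto(y,x)$ or $(-x,-y)$, so it acts trivially on the smoothing direction. Suppose all nodes are fixed. Since 2 is invertible, the invariant deformations surject onto the smoothing directions. With (C), this gives (b).

Suppose there is a separating pair. Each side listed in Proposition 1 has an involution exchanging its marked points $p,p'$, with quotient of genus zero:

- on an irreducible side, take $x\mapsto p+p'-x$;
- on two rational curves meeting twice, exchange the components and fix both nodes;
- on a rational curve with a tail, exchange $p,p'$, fix the attaching point, and act by $-1$ on the tail.

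These glue to a hyperelliptic involution exchanging $e$ and $e'$. So $t_e$ and $t_{e'}$ agree up to a unit on $\overline{\mathcal H}$. After rescaling, the smooth divisor $t_e=t_{e'}$ contains $\overline{\mathcal H}$, and hence equals it locally. ∎

### Factoring the units

Adjoin square roots $s_e$ of all the $t_e$. The resulting scheme $U'$ is smooth over $\mathbb Z[1/2]$. The mod 2 monodromy around each $t_e=0$ has order at most 2. By purity of the branch locus, $\operatorname{Jac}[2]$ extends to a finite étale cover of $U'$. After passing to an étale neighbourhood, it is constant.

The ring $\mathcal O$ is strictly henselian and contains square roots of its elements. So the stable model lifts to a point $\xi\in U'(\mathcal O)$, with $\nu(s_e(\xi))=\ell_e/2$. Choose the constant level structure that agrees at $\xi$ with that of $X$.

Let $h_j$ be the equations of the hyperelliptic branches in $U'$. There are none in case (a). There is one, $h$, in case (b). In case (c) there are two:
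$$h_1=s_e-s_{e'},\qquad h_2=s_e+s_{e'}.$$
Regular local rings are factorial. So Proposition 4 gives, after shrinking,
$$u_q=(\text{unit on }U')\cdot\prod_e s_e^{m_e(q)}\prod_jh_j^{n_j(q)}.\tag{3}$$
In particular, no power of the residue characteristic occurs.

In all three cases, the common zero locus of the $s_e$ and $h_j$ is smooth over $\mathbb Z[1/2]$. So it contains a characteristic zero point specialising to our base point. This gives a point $z\in U'(\mathbb C)$ whose curve has the same dual graph as $C_0$.

We compute the exponents in (3) analytically near $z$. The vanishing circles there give labels $v_e,W_e$ as in §2. Each branch $h_j=0$ has a form $q_j$, that of its $g^1_2$. Proposition 5 and Lemma 2 give the exponents. Evaluating (3) at $\xi$, we obtain
$$w_X=c+\sum_{e\text{ nonsep.}}\ell_e\,\alpha_{v_e}+\sum_{e\text{ sep.}}\ell_e\,\chi_{W_e}+\sum_j\nu(h_j(\xi))\,\eta_{q_j}.\tag{4}$$
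Each $\nu(h_j(\xi))$ is positive. It is finite because $C$ is not hyperelliptic.

### Compatibility

The $\alpha$- and $\chi$-blocks in (4) are compatible because the circles are disjoint and the tails are disjoint.

Consider a smooth hyperelliptic fibre on $h_j=0$ near $z$. The circle of a fixed nonseparating node covers an arc joining two branch points. A tail covers a disc containing three branch points. Each circle of a separating pair maps to a circle enclosing four. By (D):

- $q_j(v_e)=1$ for each nonseparating node outside the pair;
- $q_j$ is odd on every $W_e$;
- $q_j(v)=0$ for the label $v$ of the pair.

So in cases (a) and (b), the decomposition (4) is compatible.

In case (c), the substitution $s_e\mapsto-s_e$ exchanges the two branches. It changes the level structure by the transvection in $v$. The Picard–Lefschetz formula for quadratic forms gives
$$q_2=q_1+(q_1(v)+1)\langle v,\cdot\rangle=q_1+\langle v,\cdot\rangle.$$

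Assume $\ell_e\le\ell_{e'}$. Since $\nu(2)=0$, the smaller of the two numbers $\nu(s_e\pm s_{e'})$ at $\xi$ is $\ell_e/2$. Both equal $\ell_e/2$ if $\ell_e<\ell_{e'}$. The contribution of the pair and the two branches to (4) is therefore
$$\ell_e\,\phi_{q_1,q_2}+(\ell_{e'}-\ell_e)\,\alpha_v+\kappa\,\eta_{q_j}$$
for some $j$ and some $\kappa\ge0$. At most one of the last two coefficients is nonzero, so the decomposition is again compatible.

We have constructed a compatible decomposition satisfying parts 2 and 3 of the Theorem. Another ordered octad only changes the constant level structure on $U'$, so part 5 holds as well. It remains to prove uniqueness and part 4.

## 6. Recovering the decomposition

Let $w$ be a constant $c$ plus any positive combination of pairwise compatible blocks. Call these blocks, and their planes $W$, *present*. We recover the combination from $w$. Steps 1–4 use only $w|_{\mathcal Q^*}$.

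Expand the $\phi$-block, if there is one, and write
$$w=c+\sum_v a_v\alpha_v+\sum_Wb_W\chi_W+\rho,$$
where $\rho\geq0$ collects the $\delta$-terms. Let $E$ be the support of $\rho$. Compatibility gives two facts.

- $|E|\le2$, and every form in $E$ is odd on every present plane.
- The vectors with $a_v>0$ are pairwise orthogonal, and each lies in $W$ or $W^\perp$ for every present $W$. For the axis, this follows from $\langle v,\cdot\rangle=q+q'$.

Let $L$ be the span of these vectors. It is isotropic, so each quadratic form is linear on $L$. There is an orthogonal decomposition into nondegenerate planes
$$V=P_1\oplus P_2\oplus P_3,\qquad L=\bigoplus_i(L\cap P_i),$$
in which all present planes occur. To get it, split off the present planes and extend a basis of the remaining part of $L$ to a symplectic basis.

Call a form *split* if it is even on each $P_i$. All present $\chi$-blocks vanish at split forms.

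### Step 1: the constant and $L$

We claim that
$$c=\min_{\mathcal Q^*}w,\qquad L=\{v:\ q(v)=0\text{ for all }q\in\mathcal Q^*\text{ with }w(q)=c\}.$$

Clearly $w\ge c$, and $w(q)=c$ forces $q|_L=0$.

Let $v\notin L$, and choose a component $v_i\in P_i$ of $v$ outside $L$. Each $P_k$ has at least two even forms vanishing on $L\cap P_k$. On $P_i$, these forms take both values at $v_i$. So at least four split forms vanish on $L$ and equal 1 at $v$. One of them lies outside $E\cup\{q_0\}$, and there $w=c$. This proves both formulas.

### Step 2: the numbers $a_v$

For a linear form $\psi$ on $L$, put
$$m(\psi)=\min\{w(q)-c:\ q\in\mathcal Q^*,\ q|_L=\psi\},\qquad d(\psi)=\sum_v a_v\psi(v).$$
We claim that
$$d(\psi)=\min_{\psi'+\psi''=\psi}\big(m(\psi')+m(\psi'')\big).\tag{5}$$
Since $m\ge d$ and $d$ is subadditive, the right side is at least $d(\psi)$. Since $m(0)=0$, equality holds whenever $m(\psi)=d(\psi)$.

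We need a count. In a symplectic space of dimension $2g$, a linear form on an isotropic subspace has at least $2^{g-1}$ even quadratic extensions. If the linear form is zero, take sums of even forms on planes, as in Step 1. If it equals 1 at $v$, then adding $\langle v,\cdot\rangle$ exchanges its even and odd extensions, and there are at least $2^g$ extensions in all.

*No plane is present.* There are at least four even extensions of $\psi$. One avoids $E\cup\{q_0\}$, so $m(\psi)=d(\psi)$.

*One plane $W$ is present.* At least two extensions are even on both $W$ and $W^\perp$. They avoid $E$, and one differs from $q_0$. Again $m(\psi)=d(\psi)$.

*At least two planes are present.* Split forms avoid $E$. If $\psi$ vanishes on some $L\cap P_i$, it has at least two split extensions, so $m(\psi)=d(\psi)$. Otherwise write $\psi=\psi'+\psi''$, with $\psi'$ supported on $P_1$ and $\psi''$ on $P_2\oplus P_3$. In this case each $v$ with $a_v>0$ lies in a single $P_i$. Hence
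$$d(\psi)=d(\psi')+d(\psi'')=m(\psi')+m(\psi'').$$

This proves (5). Fourier inversion now gives
$$a_v=-\frac2{|L|}\sum_\psi(-1)^{\psi(v)}d(\psi)\qquad(0\ne v\in L).$$

### Step 3: the $\chi$-blocks

We now know $R=\sum b_W\chi_W+\rho$ on $\mathcal Q^*$. Call $v$ *heavy* if at least five forms $q\in\mathcal Q^*$ satisfy $R(q)>0$ and $q(v)=1$. The number of heavy vectors, 0, 3 or 9, will distinguish the following cases.

*No plane is present.* The support of $R$ has at most two elements, so no vector is heavy.

*One plane $W$ is present.* The support of $R$ in $\mathcal Q$ consists of the six forms odd on $W$ and on $W^\perp$. All six equal 1 on $W\smallsetminus0$. At a nonzero vector of $W^\perp$, exactly four equal 1. So at any vector outside $W$, four or two equal 1. The heavy vectors are therefore those of $W\smallsetminus0$. Since $|E\cup\{q_0\}|\le3$,
$$8b_W=\min\{R(q):q\in\mathcal Q^*,\ q|_W\text{ odd}\}.$$

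*At least two planes are present.* The support of $R$ in $\mathcal Q$ is $T_1\sqcup T_2\sqcup T_3$, where $T_k$ consists of the three forms even on $P_k$ and odd on the other two planes. At a vector with one, two or three nonzero components, respectively 7, 4 or 3 of these nine forms equal 1. So the heavy vectors are the nine nonzero vectors of the $P_i$. They determine the planes, since two distinct heavy vectors lie in the same plane exactly when they are not orthogonal.

Write $b_k=b_{P_k}\ge0$ and $\mu_k=\frac18\min_{T_k\cap\mathcal Q^*}R$. For $\{i,j,k\}=\{1,2,3\}$, we claim
$$b_i+b_j=\min(\mu_k,\ \mu_i+\mu_j).\tag{6}$$
On $T_k$ we have $R=8(b_i+b_j)+\rho$. So both terms on the right are at least $b_i+b_j$. If $E$ misses $T_k$, then $\mu_k=b_i+b_j$. If $E$ meets $T_k$, then $P_k$ is not present. Hence $P_i$ and $P_j$ are present and $E\subset T_k$, which gives $\mu_i=b_j$ and $\mu_j=b_i$.

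This proves (6), and its three equations determine $b_1,b_2,b_3$.

### Step 4: the $\phi$-block

We now know $\rho$ on $\mathcal Q^*$. A $\phi$-block is present if and only if there are $q\in\mathcal Q^*$ and $v$ with
$$\rho(q)>0,\qquad a_v>0,\qquad q(v)=0.\tag{7}$$
Indeed, if one is present, its axis and one of its two forms satisfy (7). If none is present, (7) would mean that the incompatible blocks $\eta_q$ and $\alpha_v$ are both present.

Suppose (7) holds. Compatibility forces $v$ to be the axis, so the block is $\phi_{q,\,q+\langle v,\cdot\rangle}$. At most one of $\alpha_v$ and $\eta_q$ is present. So the coefficient of the $\phi$-block is
$$f=\min\big(a_v/2,\ \rho(q)/8\big).$$

Subtracting the $\phi$-term, if there is one, leaves the coefficients of all $\alpha$-blocks and of all $\eta_q$ with $q\ne q_0$.

### Step 5: the last coefficient

The value $w(q_0)$ now gives the coefficient of $\eta_{q_0}$.

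This proves uniqueness. Since $w_X|_{\mathcal Q^*}$ involves only the numbers $\nu([J])$, it also proves part 4. **The Theorem follows.** ∎

## 7. Examples

In the test family over $\mathcal O$, suppose that $\nu(\tau_i-\tau_j)=d>0$ for $i<j\le n$, and that all other $r_v$ are units. By (2),
$$w_X=\text{const}+2d\sum_{i<j\le n}\alpha_{\{i,j\}}.$$
Rewriting this in compatible blocks gives the following.

| $n$ | Picture | Stable reduction |
|---|---|---|
| 2 | $2d\,\alpha_{\{1,2\}}$ | irreducible, with one node of thickness $2d$ |
| 3 | $\frac d2\chi_W$, with $W$ spanned by $\{1,2\},\{1,3\}$ | curves of genera 2 and 1, meeting at a node of thickness $d/2$ |
| 4 | $d\,\phi_{q_0,q_{1234}}$ | two elliptic curves, meeting at two nodes of thickness $d$ |
| 7 | $\frac{3d}2\eta_{q_0}$ | smooth hyperelliptic |

In the last row $w_X$ is constant on $\mathcal Q^*$, just as it is for good quartic reduction. So the value $w_X(q_0)$ is needed for the hyperelliptic criterion, although it is not needed for $\Gamma(C)$.
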